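\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\bbox{\hfill\rule{4pt}{8pt}\bigbreak}
\def\DD{\hbox{-}}
\def\LL{,\ldots,}
\def\cupcup{\cup\cdots\cup}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{Mapping pentagraphs to the Petersen graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em pentagraph} is a graph with no cycle of length less than five and no induced odd cycle of length more than five.
Chudnovsky and Seymour proved that pentagraphs are three-colourable. We show that every pentagraph has a homomorphism
to the Petersen graph. This is best possible, as the Petersen graph is itself a pentagraph.
We also show that a graph whose induced odd cycles all have the same length $g$ is three-colourable if its girth is at
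least seven, or if $g\ge 35$. Previously this was known for graphs of girth $g$.
\end{abstract}

\section{Introduction}

Graphs here are finite and simple. A {\em hole} is an induced cycle with at least four vertices, and a {\em pentagraph} is
a graph of girth at least five in which all odd holes have length five. Xu, Yu and Zha~\cite{XYZ} showed that four colours
suffice for pentagraphs. Chudnovsky and Seymour~\cite{CS} reduced this to three, settling a conjecture of Plummer and Zha~\cite{PZ}.

A {\em homomorphism} from $G$ to $H$ is a map from $V(G)$ to $V(H)$ that takes edges to edges. The Petersen graph is
three-colourable, so the following, our main result, strengthens the theorem of~\cite{CS}.

\begin{thm}\label{main}
Every pentagraph has a homomorphism to the Petersen graph.
\end{thm}

Since the Petersen graph is a pentagraph, \ref{main} determines all the graphs $H$ to which every pentagraph has a
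homomorphism: they are those to which the Petersen graph has one. It also shows that every non-bipartite pentagraph has
fractional chromatic number exactly $5/2$. In particular, every $n$-vertex pentagraph has a stable set of size at least $2n/5$.

The theorem of~\cite{CS} has been extended in another direction. Wu, Xu and Xu~\cite{WXX1} conjectured that for each odd $g\ge 5$,
graphs of girth $g$ with no longer odd hole are three-colourable. They proved this for $g=7$ in~\cite{WXX2}.
Chen~\cite{chen}, using joint work with Zhou~\cite{CZ}, proved it for $g\ge 11$, and Wang and Wu~\cite{WW} proved it for $g=9$.
Our second result contains all three of these theorems, and does not need the girth to grow with $g$.

\begin{thm}\label{seven}
Every graph of girth at least seven in which all odd holes have the same length is three-colourable.
\end{thm}

When $g$ is large we need no assumption on even cycles at all.

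\begin{thm}\label{large}
Let $k\ge 1$, $t\ge 0$ and $g\ge 16k+12t+19$ be integers. If every induced odd cycle of $G$ has length at least $g$ and at most $g+t$,
then $G$ has a homomorphism to the cycle of length $2k+1$.
\end{thm}

Thus a graph whose induced odd cycles all have the same length $g\ge 35$ is three-colourable. The best earlier bound we know
for these graphs is $6g-10$, from a more general theorem of Chen and Xu~\cite{CX}. Also, Lan and Liu~\cite{LL} proved that for odd $g\ge 7$,
graphs of girth $g$ with no odd hole longer than $g+2$ are four-colourable, and \ref{large} gives three colours when $g\ge 59$.
The cases that we have not settled are described in the last section.

The proofs of \ref{seven} and \ref{large} are self-contained. The proof of \ref{main} uses the decomposition theorem of~\cite{CS},
which involves two kinds of cutset.
\begin{itemize}
\item A {\em $P_3$-cutset} is an induced path with three vertices whose deletion leaves a disconnected graph.
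\item A {\em parity star-cutset} is a set $X\cup\{x\}$, with $x\notin X$ adjacent to all of $X$, whose deletion leaves a disconnected
graph with a component $A$ such that any two vertices of $X$ are the ends of an even induced path with interior in $A$.
\end{itemize}
Here is the form that we need, which is slightly weaker than the original.

\begin{thm}[Chudnovsky and Seymour \cite{CS}]\label{decomp}
A pentagraph that is neither bipartite nor isomorphic to the Petersen graph has a vertex of degree at most two, a $P_3$-cutset,
or a parity star-cutset.
\end{thm}

A {\em pair-colouring} $\phi$ assigns to each vertex a two-element subset of $\{1\LL 5\}$, so that adjacent vertices get disjoint sets.
This is the same thing as a homomorphism to the Petersen graph. We write $12$ for $\{1,2\}$, and so on.
For three-colouring, vertices of degree two can be ignored. For pair-colouring they are the main difficulty, and in
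section~\ref{sec:two} we prove:

\begin{thm}\label{degtwo}
Let $u$ be a vertex of degree two in a pentagraph $G$. If $G\setminus u$ has a pair-colouring, then so does $G$.
\end{thm}

The cutsets are handled by adapting the Kempe chain arguments of~\cite{CS}. Given a pair-colouring and distinct colours $i,j$,
an {\em $ij$-chain} is a component of the subgraph induced on the vertices that have exactly one of the colours $i,j$.
These two colours alternate along every path of the chain. Exchanging them throughout one chain ({\em switching} on it) gives another pair-colouring.

\bigskip
\noindent{\bf Proof of \ref{main}, assuming \ref{degtwo}.\ \ }
Let $G$ be a counterexample with as few vertices as possible. Then $G$ is connected, is not bipartite, is not the Petersen graph,
and has no vertex of degree at most one. By \ref{degtwo} and \ref{decomp}, it has one of the two kinds of cutset.

Suppose that $v_1\DD v_2\DD v_3$ is a $P_3$-cutset. Then $G$ is the union of two proper induced subgraphs $G_1,G_2$ that meet in this path.
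For $i=1,2$, let $\phi_i$ be a pair-colouring of $G_i$. By permuting colours we may assume that $\phi_i(v_1)=12$, $\phi_i(v_2)=45$ and
$\phi_i(v_3)\in\{12,13\}$. The two colourings cannot agree on the path, so we may assume that $\phi_1(v_3)=12$ and $\phi_2(v_3)=13$.
In each $G_i$, the $23$-chain containing $v_3$ also contains $v_1$, since otherwise switching on it would make the colourings agree.
So $v_1,v_3$ are joined by an even induced path of $G_1\setminus v_2$, and by an odd induced path of $G_2\setminus v_2$.
These have lengths at least four and three, and so they form an odd hole of length at least seven, which is impossible.

Hence there is a parity star-cutset $X\cup\{x\}$, with $A$ as in the definition. Let $A'$ be another component of
$G\setminus(X\cup\{x\})$, and let $Y$ be the set of vertices in $X$ with a neighbour in $A'$. Let $G_1$ be the subgraph induced on
$V(A')\cup Y\cup\{x\}$, and let $G_2=G\setminus V(A')$. A {\em link} of $G_i$ is an induced path of $G_i$ with distinct ends in $Y$ and no
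other vertex in $Y\cup\{x\}$. Links have length at least three, and a link of $G_1$ and a link of $G_2$ with the same ends form a hole.
Any two vertices of $Y$ are joined by an even link of $G_2$, so all links of $G_1$ are even. Any two are joined by a link of $G_1$,
so all links of $G_2$ are even too.

Take a pair-colouring of $G_i$ that gives $x$ the set $45$. If two vertices of $Y$ in the same $13$-chain or $23$-chain had different sets,
then a shortest path of the chain between two such vertices would be an odd link. So we can switch on $13$-chains until no vertex of $Y$ has the set $23$,
and then on $23$-chains until every vertex of $Y$ has the set $12$. The resulting colourings of $G_1,G_2$ combine to a pair-colouring of $G$,
a contradiction. This proves \ref{main}.~\bbox

\section{Vertices of degree two}\label{sec:two}

We write $|P|$ for the length of a path $P$, and $P^*$ for its interior.

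\bigskip
\noindent{\bf Proof of \ref{degtwo}.\ \ }
Let $a,b$ be the neighbours of $u$, and let $G'=G\setminus u$. If a pair-colouring of $G'$ gives $a,b$ a common colour, then two colours are
free for $u$. So we assume that this never happens, and seek a contradiction.

In $G'$, the vertices $a,b$ are nonadjacent and have no common neighbour. A {\em rung} is a path $a\DD p\DD q\DD b$ of $G'$.
Because the girth is at least five, the interiors of different rungs are disjoint and there are no edges between them.
Every odd induced path of $G'$ between $a,b$ is a rung, since it makes an odd hole with $u$.

\step{1}{If $\phi$ is a pair-colouring of $G'$, and $i\in\phi(a)$ and $j\in\phi(b)$, then some rung $a\DD p\DD q\DD b$ has $j\in\phi(p)$ and $i\in\phi(q)$.}
The $ij$-chain containing $a$ contains $b$, for otherwise switching on it gives $a,b$ a common colour. An induced path of this chain between $a,b$
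is odd, and hence is a rung. This proves (1).

\medskip
Call a pair-colouring $\phi$ of $G'$ {\em normal} if $\phi(a)=12$ and $\phi(b)=34$. A rung $a\DD p\DD q\DD b$ is then {\em plain} if
$\phi(p)=34$ and $\phi(q)=12$. In every other rung, exactly one of $p,q$ has colour $5$. There is a symmetry that exchanges $a$ with $b$, $1$ with $3$, and $2$ with $4$.
In (2)--(5), $\phi$ is normal.

\step{2}{Let $a\DD p\DD q\DD b$ be a rung with $\phi(q)=12$. Let $R$ be a path of $G'$, no vertex of which is equal or adjacent to $p$ or to $b$.
Then at most one of $a,q$ has a neighbour in $R$.}
Otherwise there is an induced path $P$ between $a,q$ with interior in $R$. Since $G$ has no cycle of length four, $|P|\ne 2$.
The neighbours of $a$ and of $q$ in $G'$ all receive subsets of $\{3,4,5\}$, so no two of them are adjacent, and $|P|\ne 3$. Thus $|P|\ge 4$.
But $P$ forms a hole with each of $q\DD p\DD a$ and $q\DD b\DD u\DD a$, and one of these is odd with length at least seven. This proves (2).

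\step{3}{Let $a\DD p\DD q\DD b$ and $a\DD p'\DD q'\DD b$ be different rungs with $\phi(q)=\phi(q')=12$, and let $i,j\in\{3,4,5\}$.
If $p,p'$ are joined by an induced path $Q$ of an $ij$-chain, and $Q$ contains neither $b$ nor a neighbour of $b$, then $\phi(p)=\phi(p')$.}
If $q$ has a neighbour $z\ne p$ in $Q$, then $z,p$ are nonadjacent, and the subpath of $Q$ from $z$ to $p'$ violates (2).
So $p$ is the only neighbour of $q$ in $Q$, and likewise $p'$ is the only neighbour of $q'$. Hence $Q$ and $p\DD q\DD b\DD q'\DD p'$ form a hole of
length at least six, and so $Q$ is even. Therefore $p,p'$ have the same one of the colours $i,j$, and both have the third colour in $\{3,4,5\}$. This proves (3).

\step{4}{Let $i,j\in\{3,4,5\}$, and let $K$ be an $ij$-chain that does not contain $b$. Then $K$ contains no neighbour of $b$. Moreover,
all rungs $a\DD p\DD q\DD b$ with $p\in V(K)$ have $\phi(q)=12$, and they all have the same $\phi(p)$.}
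If $\{i,j\}=\{3,4\}$, then the neighbours of $b$ have neither colour. Otherwise $b$ has exactly one of $i,j$, and so $b$ has no neighbour in $K$ since $b\notin V(K)$.
Now let $p\in V(K)$. If $5\in\phi(q)$, then $\phi(p)=34$, so $5\in\{i,j\}$ and $q\in V(K)$, which is impossible. Thus $\phi(q)=12$, and the last assertion
follows from (3). This proves (4).

\step{5}{Suppose that there is a plain rung. Let $a\DD p\DD q\DD b$ be a rung with $\phi(q)=12$, such that $p,b$ belong to the same $45$-chain $K$.
Then $\phi(p)=34$, and some rung is not plain.}
Note that $a,q\notin V(K)$. Let $Q$ be an induced path of $K$ from $p$ to $b$, so that $|Q|\ge 3$, and let $w$ be the neighbour of $b$ in $Q$.
A vertex of $Q^*$ adjacent to $a$ or $q$ is nonadjacent to $p$ and $b$. So (2), applied to a subpath of $Q^*$, shows that
at most one of $a,q$ has a neighbour in $Q^*$. Let $z$ be the last neighbour of $a$ in $Q$, and let $Q'$ be the induced path that goes from $a$ to $z$ and then
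along $Q$ to $b$.

Suppose that $\phi(p)\ne 34$, so that $Q$ is odd. Let $a\DD p_0\DD q_0\DD b$ be a plain rung, and let $R=Q\setminus\{w,b\}$.
If $p_0$ is in $R$ or has a neighbour in $R$, then $p_0\in V(K)$ and (3) is contradicted. So neither happens, and by (2), $q_0$ has no neighbour in $R$.
By the girth condition, $p_0,q_0$ are nonadjacent to $w$. Thus $Q'$ and the plain rung form a hole of length at least six. So $Q'$ is odd, and is the rung
$a\DD z\DD w\DD b$. As $Q$ is odd, $z\ne p$, and so $q$ has no neighbour in $Q^*$. Now $Q$ and $q$ form an odd hole, and hence $|Q|=3$.
But then $a,p,z$ form a triangle, a contradiction.

So $\phi(p)=34$, and $Q$ is even with $|Q|\ge 4$. If $z=p$, then $Q'$ and $u$ form an odd hole of length at least seven. Thus $z\in Q^*$, and so $q$ has no neighbour in $Q^*$.
Consequently $Q'$ and $a\DD p\DD q\DD b$ form a hole of length at least six, and $Q'$ is a rung. It is not plain, since $w\in V(K)$. This proves (5).

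\medskip
Choose a normal $\phi$ with as many plain rungs as possible, and suppose that it has at least one. If some rung $a\DD p\DD q\DD b$ is not plain,
then by the symmetry above, and by exchanging the colours $3,4$ if necessary, we may assume that $\phi(p)=35$ and $\phi(q)=12$. By (5), the $45$-chain containing $p$ does not contain $b$.
By (4), switching on it makes every rung that meets it plain, and alters no other rung. This contradicts the choice of $\phi$.
So all rungs are plain. By (5), the $45$-chain containing $b$ contains no other vertex of a rung. After switching on it, $b$ has colour $5$ and no
other vertex of a rung does, contrary to (1).

Hence no normal pair-colouring has a plain rung. Start with any normal $\phi$. No $34$-chain contains $b$, so by (4) we can switch on $34$-chains until
no rung $a\DD p\DD q\DD b$ has $\phi(p)=45$. Symmetrically, we can switch on $12$-chains until no rung has $\phi(q)=25$, and this does not change any $\phi(p)$.
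The colouring is still normal. By (1), some rung has $4\in\phi(p)$ and $2\in\phi(q)$, and this rung is plain, a contradiction. This proves \ref{degtwo}.~\bbox

\section{Longer odd holes}

In this section we prove \ref{seven}. Let $G$ be a connected graph of girth at least seven whose odd holes all have length $g=2\ell+1$, where $\ell\ge 3$.
Every odd closed walk has length at least $g$. Since there is no cycle of length four, it follows that a vertex outside an odd hole has at most one neighbour in it.
Two sets of vertices are {\em anticomplete} if they are disjoint and no edge joins them.

\begin{thm}\label{link}
Let $P,P',Q,Q'$ be induced paths between the same two nonadjacent vertices, with $P^*\cup P'^*$ anticomplete to $Q^*\cup Q'^*$.
If $|P|+|P'|$ is odd and greater than $g$, then $|Q|=|Q'|$.
\end{thm}
\Proof
Each of $Q,Q'$ forms a hole of length $g$ with one of $P,P'$. If $|Q|\ne|Q'|$, then $|Q|+|Q'|=2g-|P|-|P'|$, which is odd and less than $g$.
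This is impossible, and \ref{link} follows.~\bbox

We find a stable set $S$ with $G\setminus S$ bipartite by breadth-first search, putting vertices into $S$ whenever a level fails to be stable.
Levellings are a standard tool for these problems; see~\cite{CSS,WXX1,XYZ}. What matters here is the last condition in the following definition.
The {\em boundary} of $W\subseteq V(G)$ is the set of vertices in $W$ with a neighbour outside $W$. A pair $(W,S)$ with $\emptyset\ne S\subseteq W$ is {\em good} if
\begin{itemize}
\item $S$ is stable, $G[W\setminus S]$ is bipartite, and the boundary $X$ of $W$ is a subset of $S$; and
\item any two vertices of $X$ are joined by two induced paths of different lengths, both with interior in $W\setminus X$.
\end{itemize}
For each vertex $v$ the pair $(\{v\},\{v\})$ is good, and a good pair with $W=V(G)$ gives a three-colouring. So \ref{seven} is a consequence of:

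\begin{thm}\label{extend}
If $(W,S)$ is good and $W\ne V(G)$, then there is a good pair $(W',S')$ with $W\subsetneq W'$.
\end{thm}
\Proof
Let $X$ be the boundary of $W$, and let $O=W\setminus X$. Choose $r\in X$, and put $L_0=\{r\}$ and $S_0=X\setminus\{r\}$. For $i=1,2,\ldots$ in turn, let $B_i$ be the set of vertices
outside $W\cup B_1\cupcup B_{i-1}$ with a neighbour in $L_{i-1}$. We will partition $B_i$ into sets $L_i,S_i$ such that
\begin{quote}
$L_i$ and $S_0\cupcup S_i$ are stable, and every vertex of $S_i$ has a neighbour in $L_i$.
\end{quote}
Suppose that this has been done for all indices less than $i$. The vertices of $X$ have {\em level} $0$, and those of $B_j$ have level $j$.
A vertex of $B_j$ has a neighbour in $L_{j-1}$, called a {\em parent}, and has no neighbour in $L_0\cupcup L_{j-2}$.
A {\em descent} from a vertex is a path to $r$ obtained by repeatedly passing to a parent. Descents are induced.

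\step{1}{Let $1\le j\le i$, and let $Q$ be a path of $G[B_j]$ of length $n\in\{1,3,5\}$. Take a descent from each end of $Q$.
Choose $k$ maximum such that some $m\in L_k$ is adjacent to the vertex of level $k+1$ in each descent.
Then $Q$, $m$ and the parts of the descents above level $k$ form an odd hole, and $k=j-(g-n)/2$.}
Such a $k$ exists, since $m=r$ works for $k=0$. By the maximality of $k$, the two parts are disjoint, and the only possible edge between them joins the ends of $Q$.
By the girth condition, $Q$ is induced, and no parent of an end of $Q$ has a neighbour in $Q^*$. So we have a hole, of odd length $n+2(j-k)$. This proves (1).

\medskip
When $Q$ is an edge, we call this hole a {\em cone} on $Q$, we call $m$ its {\em tip}, and we call any descent from $m$ a {\em stem}.
The tip has level $j-\ell$. Thus, for any descents from the two ends of the edge, their vertices of level $j-\ell+1$ are distinct and have a common parent.
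Since $\ell\ge 3$, the cone contains the vertices of levels $j-1$ and $j-2$ of both descents.

\step{2}{$G[B_i]$ has no path of length five, and so it is a forest.}
Suppose that $x_0\DD x_1\DD\cdots\DD x_5$ is such a path. By (1), some $u\in L_{i-\ell+2}$ lies on a descent from $x_0$ and on a descent from $x_5$.
Apply (1) to $x_0\DD x_1\DD x_2\DD x_3$, using a descent from $x_0$ through $u$. This gives a parent $p$ of $u$ that lies on a descent from $x_3$.
In the same way, some parent $q$ of $u$ lies on a descent from $x_2$. By (1) applied to the edge $x_2x_3$, the vertices $p,q$ are distinct and have a common parent.
So there is a cycle of length four, a contradiction. This proves (2).

\step{3}{Let $j<i$, and let $s,s'\in S_0\cupcup S_j$ be distinct. Then $s,s'$ are joined by two induced paths of different lengths with interiors in $O\cup L_0\cupcup L_j$,
such that every internal vertex in $L_j$ is adjacent to $s$ or $s'$.}
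If $s,s'\in S_0$, this holds because $(W,S)$ is good. So we may assume that $j\ge1$ and $s'\in S_j$. Let $e\in L_j$ be adjacent to $s'$, let $H$ be a cone on $s'e$,
and let $T$ be the union of $H$ and a stem. Let $\Gamma$ be a descent from $s$ if $s\notin S_0$, and otherwise an induced path from $s$ to $r$ with interior in $O$.
Let $z$ be the first vertex of $\Gamma$ with a neighbour in $T$, and choose $T$ so that $z$ is as early as possible.

Follow $\Gamma$ from $s$ to $z$. If $z$ has a neighbour in $H$, move to it. Otherwise move to the highest neighbour of $z$ in the stem, and follow the stem up to the tip.
This gives an induced path from $s$ to some $t\in V(H)$, whose last edge is the only edge between $H$ and the rest of the path.
If $t$ is neither equal nor adjacent to $s'$, then the two paths of $H$ from $t$ to $s'$ extend it to two paths as required.

So we may assume that $t$ is equal or adjacent to $s'$. Then $t$ has level $j$ or $j-1$, and is adjacent to $z$. If $z\ne s$, then $z$ is a parent of $t$, so some cone on $s'e$
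contains $z$, contrary to the choice of $T$. Hence $z=s$, and $s\DD t\DD s'$ is an induced path.

It remains to find a suitable induced path that avoids $t$, since its length cannot be two. A vertex of $S_j$ can reach $r$ by a descent, and also by moving to a neighbour in $L_j$
and taking a descent from there. As $G$ has no triangle, $t$ does not lie on both routes. If $s\notin S_j$, then $t$ does not lie on $\Gamma$. So each of $s,s'$ has a route to $r$ that avoids $t$,
and their union contains the path we need. This proves (3).

\step{4}{Let $xx'$ be an edge of $G[B_i]$, and let $s\in S_j$ be adjacent to $x$, where $j<i$. For every cone on $xx'$ and every stem of it, $s$ has a neighbour in the stem
of level $i-g+2$ or $i-g+3$.}
Let $T$ be the union of the cone and the stem. Let $m$ be the tip, and let $\mu=i-\ell$ be its level. The only neighbour of $s$ in the cone is $x$.
If $s$ has a neighbour in the stem, and the highest one has level $k$, then going round the cone in the two directions gives holes through $s$ of lengths $i-k+2$ and $i-k+3$.
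One of these equals $g$, and the claim holds. So we suppose that $x$ is the only neighbour of $s$ in $T$.

If $j=0$, then there are induced paths from $s$ to $r$ through $T$ of lengths $i+1$ and $i+2$, with interiors outside $W$. Since $2i+3>g$ and $(W,S)$ is good, this contradicts \ref{link}.
So $j\ge 1$. Let $e\in L_j$ be adjacent to $s$. Then $e\notin V(T)$, and $e\DD s\DD x\DD x'$ is an induced path.

For $b\in\{x,x'\}$, let $\Gamma_b$ be the descent from $b$ within $T$. Choose $a\in\{e,s\}$ such that $i+j+\lambda$ is odd, where $\lambda$ is the length of the subpath of $e\DD s\DD x\DD x'$
between $a,b$. Choose $k\le j$ maximum such that some $p\in L_k$ lies on a descent from $a$ and is adjacent to the vertex $u$ of $\Gamma_b$ of level $k+1$.
Form a cycle by following that descent from $a$ to $p$, then the edge $pu$, then $\Gamma_b$ up to $b$, and then the subpath back to $a$.
It is induced, by the maximality of $k$, the girth condition, and our assumption about $s$. Its length is odd, so
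$$(j-k)+(i-k)+\lambda=g.$$
We keep the names $a,\lambda,k,p,u$ for the case $b=x$, and write $a',\lambda',k',p',u'$ for the case $b=x'$. Then $\{a,a'\}=\{e,s\}$. Put $\delta=i-j$. There are two possibilities.
\begin{itemize}
\item If $\delta$ is odd, then $\lambda=\lambda'=2$ and $k=k'=\mu-(\delta-1)/2$. So $u=u'$ if $\delta\ge 3$, while if $\delta=1$ then $u,u'$ are the neighbours of $m$ in the cone.
\item If $\delta$ is even, then $\lambda=1$, $\lambda'=3$ and $k=k'-1=\mu-\delta/2$. So $u$ is in the stem, and is adjacent to $u'$.
\end{itemize}
Suppose that $\delta\ge 3$. Go down from $a$ to $p$, then through $u$ and $u'$ to $p'$, then up to $a'$, and back to $a$.
This closed walk has length $g+1-\delta$ if $\delta$ is odd, and $g+2-\delta$ if $\delta$ is even. Either way its length is odd and less than $g$, which is impossible.

So $\delta\le 2$, and $k=j-\ell+1$. Let $q$ be the vertex of level $k$ on a descent from $a'$ through $p'$. There is a walk of length four from $p$ to $q$ with no vertex below level $k$,
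namely $p\DD u\DD m\DD u'\DD q$ if $\delta=1$, and $p\DD u\DD u'\DD p'\DD q$ if $\delta=2$. By (1) applied to the edge $se$, the vertices $p,q$ are distinct and have a common parent.
So $G$ has a cycle of length at most six, a contradiction. This proves (4).

\step{5}{No odd path of $G[B_i]$ has both ends adjacent to vertices of $S_0\cupcup S_{i-1}$.}
Suppose that $Q$ is such a path, with ends adjacent to $s,s'$ respectively. By (2), $|Q|\in\{1,3\}$, and so $s\ne s'$.
If $|Q|=1$, then by (4), $s,s'$ have neighbours in the same stem that are equal or adjacent. This gives a cycle of length five or six, which is impossible.

So $|Q|=3$. Let $H$ be an odd hole containing $Q$, as in (1), with lowest vertex $m$. There are induced paths $P,P'$ between $s,s'$ with interiors in $H$, of lengths $5$ and $g-1$.
By (4), both $s,s'$ have level at most $j=i-g+4$. Take the two paths given by (3) for this $j$. Since $m$ has level $i-\ell+1=j+\ell-2$, their interiors are anticomplete to $V(H)$, unless $\ell=3$ and
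$m$ is adjacent to a vertex of $L_j$ that is adjacent to $s$ or $s'$. In the latter case there would be a cycle of length five. So the four paths contradict \ref{link}. This proves (5).

\medskip
By (2) and (5), each component of $G[B_i]$ is a tree, and its vertices with a neighbour in $S_0\cupcup S_{i-1}$ all lie on one side of its bipartition.
For each component with an edge, put such a side in $L_i$ and the other side in $S_i$. Put the isolated vertices of $G[B_i]$ in $L_i$. This partition has the required properties.

Continue until $B_i=\emptyset$, and let $W'=W\cup B_1\cupcup B_{i-1}$ and $S'=S\cup S_1\cupcup S_{i-1}$. The set $B_1$ is nonempty and stable. Hence $W'\ne W$ and $S_1=\emptyset$, and so $S'$ is stable.
The set $W\setminus S$ is anticomplete to $L_1\cupcup L_{i-1}$, and both induce bipartite graphs. Finally, no vertex in $O\cup L_0\cupcup L_{i-1}$ has a neighbour outside $W'$.
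So the boundary of $W'$ is a subset of $S_0\cupcup S_{i-1}$, and (3) shows that $(W',S')$ is good. This proves \ref{extend}, and hence \ref{seven}.~\bbox

\section{Allowing all even cycles}

The proof of \ref{large} follows the plan of~\cite{XYZ}, where single levels of a breadth-first search are shown to be bipartite. We do the same for several consecutive levels.
Let $G,k,t,g$ be as in \ref{large}. We may assume that $G$ is connected. Fix a vertex $v$, define the {\em level} of a vertex to be its distance from $v$, and let $L_i$ be the set of vertices of level $i$.

\begin{thm}\label{thin}
Let $C$ be an odd hole, and let $m$ be an integer such that all vertices of $C$ have level at least $m$. Then some edge of $C$ has both ends of level at least $m+2k$.
\end{thm}
\Proof
Suppose not, and let $C$ have length $n$. Since $n\le g+t$, and odd closed walks have length at least $g$, we have:

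\step{1}{If two vertices of $C$ are joined by a walk of length $\lambda$, then they are joined by a path of $C$ of length at most $\lambda+t$.}
Put $\sigma=4k+3t+4$, so that $n\ge 4\sigma+3$. Every edge of $C$ has an end of level at most $m+2k-1$. So we can choose $c_1\LL c_4$ in order on $C$, all of level at most $m+2k-1$,
that divide $C$ into four paths of length at least $\sigma$. By (1), their pairwise distances in $G$ are at least $4k+2t+4$. Considering walks through $v$, we deduce that $m\ge t+3$.

Follow a shortest path from $c_i$ towards $v$, stopping at its vertex $f_i$ of level $m-t-2$. These four paths have length at most $2k+t+1$, and so are pairwise anticomplete.
Let $y_i$ be the lowest vertex of the $i$th path with a neighbour in $C$, and let $P_i$ be the subpath from $y_i$ to $f_i$. Then $y_i$ has level at least $m-1$, $|P_i|\ge t+1$, and $P_i$ is disjoint from $C$.

By (1), all neighbours of $y_i$ in $C$ lie in the subpath of $C$ of length $2(2k+t+1)$ centred at $c_i$. Let $A_i$ be the shortest part of this subpath that contains them all.
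The paths $A_1\LL A_4$ are pairwise at distance at least two on $C$. Since $|A_i|+2<g$, it follows that $|A_i|$ is even. Using $y_i$ and the rest of $C$, we see that
$$n-|A_i|\ge g-2.$$

Let $J$ be a minimal connected induced subgraph that contains $f_1\LL f_4$, and whose other vertices have level less than $m-t-2$. By minimality, every vertex of a block of $J$ either is some $f_i$,
or separates some $f_i$ from the rest of the block. So blocks of $J$ have at most four vertices, and $J$ is bipartite.
The graph $J\cup P_1\cupcup P_4$ is therefore a bipartite induced subgraph, in which each $P_i$ is attached to the rest only at $f_i$, and only $y_1\LL y_4$ have neighbours in $C$.
Let $d_{ij}$ be the distance between $y_i,y_j$ in this graph. For distinct $h,i,j$, the sum $d_{hi}+d_{ij}+d_{hj}$ is even, and
\begin{equation}\label{tri}
d_{hi}+d_{ij}-d_{hj}\ge 2|P_i|\ge 2t+2.\tag{$*$}
\end{equation}

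Orient $C$, and let $c_{ij}$ be the length of the path of $C$ that runs forwards from the last vertex of $A_i$ to the first vertex of $A_j$.
There is a hole of length $d_{ij}+c_{ij}+2$, and $c_{ij}+c_{ji}$ is odd. Write $i\to j$ if $d_{ij}+c_{ij}$ is even. Exactly one of $i\to j$ and $j\to i$ holds, and if $i\to j$ then
$$g\le d_{ij}+c_{ji}+2\le g+t.$$
If $h,i,j$ are in cyclic order, then $c_{hi}+c_{ij}+c_{jh}$ is odd, so either none or two of $h\to i$, $i\to j$, $j\to h$ hold. The first alternative cannot occur for both $(1,2,3)$ and $(1,3,4)$,
since $1\to 3$ or $3\to 1$. So there exist $h,i,j$ in cyclic order with $h\to i$, $i\to j$ and $h\to j$. Now $c_{ih}+c_{ji}-c_{jh}=n-|A_i|\ge g-2$, and therefore
$$d_{hi}+d_{ij}-d_{hj}\le 2(g+t-2)-(g-2)-(g-2)=2t.$$
This contradicts (\ref{tri}), and so proves \ref{thin}.~\bbox

\noindent{\bf Proof of \ref{large}.\ \ }
Put $a=2k+1$. By \ref{thin}, for each $j\ge 0$ the vertices with levels from $aj-k+1$ to $aj+k$ induce a bipartite graph. Let $S_j$ be the set of vertices of $L_{aj}\cup L_{aj+1}$ on one side of a bipartition of this graph,
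and let $S$ be the union of the sets $S_j$. A walk of length at most $2k-1$ with both ends in $S$ has both ends in the same $S_j$, and stays within the corresponding bipartite graph. So every such walk is even.

Each set $(L_{aj}\cup L_{aj+1})\setminus S$ is stable. Hence an odd hole of $G\setminus S$ would have all its levels between $aj+1$ and $a(j+1)$ for some $j$, and would have no edge within $L_{a(j+1)}$.
This is contrary to \ref{thin}. So $G\setminus S$ has a bipartition $(U_0,U_1)$.

Let $d(x)$ be the minimum of $k$ and the distance from $x$ to $S$. Map $S$ to $0$, and map each $x\in U_\varepsilon$ to whichever of $d(x)$ and $2k+1-d(x)$ has the parity of $\varepsilon$.
If $x,y$ are adjacent, then either $d(x),d(y)$ differ by one, or both equal $k$, because of what we showed about walks. In each case the images of $x,y$ differ by one modulo $2k+1$. This proves \ref{large}.~\bbox

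\section{The remaining lengths?}

The natural common extension of \ref{seven} and the case $k=1$, $t=0$ of \ref{large} is the following, which we have not been able to prove.

\begin{thm}[Conjecture]\label{conj}
If all induced odd cycles of a graph have the same length $g\ge 7$, then the graph is three-colourable.
\end{thm}

What remains is the case when $7\le g\le 33$ and the graph has a cycle of length four or six. For $g=7$ and girth six, four colours are known to suffice~\cite{CX}.
The statement is false for $g=5$, because of the Gr\"otzsch graph; Chudnovsky, Scott and Seymour~\cite{CSS} suggest that four colours might suffice there.

One might also hope to extend \ref{main}, by proving that a graph of girth $2\ell+1$ with no longer odd hole has fractional chromatic number at most $2+1/\ell$. This already fails for $\ell=3$.
Take $K_4$, and replace each edge of one of its four-cycles by a path of length three. All odd cycles of the resulting graph have length seven, and so does its shortest cycle.
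It has twelve vertices and no stable set of size six, so its fractional chromatic number is at least $12/5>7/3$.
It is still possible that every graph of odd girth-value $g\ge 5$ (that is, with girth $g$, where $g$ is odd) and with no longer odd hole has a homomorphism to the Petersen graph.
By \ref{main} and \ref{large}, this is true for $g=5$ and for $g\ge 51$.

\end{document}
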